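\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{oq}[thm]{Open question}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entropy profiles and quantum randomness]{Entropy Profiles and Quantum Algorithmic Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhojraj proved that a computable quantum Schnorr random state $\rho=(\rho_n)_n$ satisfies $H(\rho_n)/n\to 1$, where $H$ is the von Neumann entropy. We find the best possible form of this theorem and answer both open questions of his paper. We show: (1) The sequences $(H(\rho_n))_{n\geq 0}$ of computable quantum Schnorr random states are exactly the computable, non-negative, $1$-Lipschitz sequences which start at $0$ and whose increments tend to $1$. (2) For every sequence of entropies, the possible weights of the singular part of a state form an explicit interval. (3) There are two computable states with equal entropies on \emph{every finite set} of qubits, of which one is strong quantum random and the other is not quantum Schnorr random. (4) A computable state is quantum Schnorr random iff all its computable blockwise unitary recodings have entropy rate $1$. (5) The dimension defined by quantum $s$-tests can be smaller than the entropy rate, and we give the exact constraints between dimension, entropy rate and singular weight.
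\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine what the entropies of the initial segments of an infinite sequence of qubits say about its randomness. For computable states the answer is a trichotomy. Bounded entropy deficiency forces randomness, entropy increments which do not tend to $1$ exclude it, and every remaining sequence of entropies belongs to both a random and a non-random state. Even the entropies of all finite subsystems do not decide randomness. The entropy rate does decide it once computable changes of basis are allowed.

\subsection{Quantum algorithmic randomness}
Nies and Scholz \cite{NS} extended Martin-L\"of randomness from bitstrings to states, that is, to coherent sequences $\rho=(\rho_n)_n$ of density matrices on $n$ qubits. Bhojraj \cite{Bqar} introduced quantum Schnorr randomness. A computable state can be random, since its initial segments can be too spread out to be caught by projections of small rank.

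Diagonal states are measures on Cantor space. Nies and Stephan \cite{NSt} showed that the averaged Kolmogorov complexity of a Martin-L\"of absolutely continuous measure has rate $1$. They also showed, using non-computable atomic measures, that both directions of the Levin--Schnorr theorem fail for this complexity.

\subsection{The von Neumann entropy}
The closest work to ours is Bhojraj's paper \cite{B}. Write $H(\rho)=\liminf_n H(\rho_n)/n$, and let $\dim(\rho)$ be the infimum of the $s$ for which a quantum $s$-test covers $\rho$. The following are proved there.
\begin{itemize}
\item A computable quantum Schnorr random state has $H(\rho)=1$ \cite[Theorem 3.2]{B}.
\item A computable state has $\dim(\rho)\leq H(\rho)$, with equality for tensor powers \cite[Section 5]{B}.
\item If $\liminf_n (n-H(\rho_n))<\infty$ then $\rho$ is strong quantum random \cite[Theorem 7.3]{B}.
\item For computable states, quantum Schnorr randomness amounts to uniform integrability of the eigenvalue distributions \cite[Theorem 8.2]{B}.
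\end{itemize}
That paper asks whether initial segment entropy characterizes quantum Schnorr randomness of computable states (Question 9.1), and whether $\dim(\rho)=H(\rho)$ for all computable $\rho$ (Question 9.2).

\subsection{Motivation}
We measure non-randomness by a number $\kappa(\rho)\in[0,1]$, the weight that $\rho$ can put on projections of arbitrarily small relative rank. For computable $\rho$ it is the supremum of the orders at which $\rho$ fails a quantum Schnorr test.

Outside a part of weight about $\kappa(\rho)$, a state is dominated by a multiple of the tracial state, and so gains almost one bit of entropy with each late qubit. The exceptional part can lose at most one bit per qubit. This bounds the individual entropy increments, whereas the entropy rate sees only their averages. The main work is to show that nothing more can be said, which requires states with exactly prescribed entropies.

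\subsection{Overview and results}
Section \ref{prelim} fixes the definitions. The other sections are as follows.
\begin{itemize}
\item Section \ref{main} proves that every state satisfies
\[\kappa(\rho)\geq \max\Big\{1-H(\rho),\ \tfrac12\limsup_n\big(1+H(\rho_{n-1})-H(\rho_n)\big)\Big\}.\]
When $n-H(\rho_n)$ is unbounded, every value of $\kappa$ allowed by this inequality occurs with the same entropies. The section also characterizes the entropy sequences of computable random states.
\item Section \ref{ext} proves the extension lemma used in these constructions.
\item Section \ref{all} builds a random and a non-random state with the same entropies on all finite sets of qubits. This answers Question 9.1 negatively.
\item Section \ref{recode} shows that the infimum of the entropy rates of the computable recodings of a computable $\rho$ is $1-\kappa(\rho)$.
\item Section \ref{stests} proves $1-H(\rho)\leq\kappa(\rho)(1-\dim(\rho))$ for computable $\rho$, finds the joint range of these quantities, and answers Question 9.2 negatively.
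\end{itemize}

\section{Preliminaries}\label{prelim}

Logarithms have base $2$. The identity on $n$ qubits is $I_n$, and $\tau_n=2^{-n}I_n$. Projections are Hermitian. The support of a positive semidefinite matrix is its range.

\subsection{Quantum information}
A \emph{state} is a sequence $\rho=(\rho_n)_{n\geq0}$ of density matrices, with $\rho_n$ on $n$ qubits and $\rho_0=1$, such that tracing out the last qubit of $\rho_n$ gives $\rho_{n-1}$. The tracial state is $\tau=(\tau_n)_n$. For $G$ on $n$ qubits put $\rho(G)=\tr(\rho_nG)$. Mixtures of states and inequalities between states are taken termwise.

The \emph{profile} of $\rho$ is the sequence $(H(\rho_n))_{n\geq 0}$, where $H(a)=-\tr(a\log a)$. The deficiency and its increments are
\[D_n(\rho)=n-H(\rho_n),\qquad d_n(\rho)=D_n(\rho)-D_{n-1}(\rho).\]
We use the following standard facts (see \cite[Chapter 11]{NC}).
\begin{itemize}
\item[(E1)] $0\leq d_n(\rho)\leq 2$, by subadditivity and the Araki--Lieb inequality. If $\rho$ is diagonal then $d_n(\rho)\leq1$.
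\item[(E2)] $d_n(\rho)$ is convex in $\rho$, because conditional entropy is concave.
\item[(E3)] $0\leq H(\sum_ip_ia_i)-\sum_ip_iH(a_i)\leq H(p)$ for a distribution $p$ and density matrices $a_i$. Equality holds on the right if the supports are orthogonal.
\end{itemize}
A projective measurement does not decrease entropy. So (E3) gives $H(\rho_n)\leq 1+\rho(G)\log\tr G+(1-\rho(G))n$ for a non-zero projection $G$ on $n$ qubits. Equivalently,
\begin{equation}\label{pinch}
D_n(\rho)\geq\rho(G)\log\frac1{\tau(G)}-1.
\end{equation}
This is essentially the estimate behind \cite[Theorem 7.3]{B}.

\subsection{Randomness and the singular weight}
A \emph{special projection} is a projection with algebraic entries. A \emph{quantum Schnorr test} is a computable sequence $(G^m)_m$ of special projections for which $\sum_m\tau(G^m)$ is a computable real. A state fails it at order $\delta>0$ if $\rho(G^m)>\delta$ infinitely often, and is \emph{quantum Schnorr random} if it fails no test at any order \cite{Bqar}. A state is \emph{strong quantum random} if $\inf_m\rho(G^m)=0$ for every sequence of special projections with $\tau(G^m)\to0$ \cite{B}.

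We call $\rho$ \emph{computable} if the entries of $\rho_n$ are computable complex numbers, uniformly in $n$. The convention in \cite{B} is narrower: the entries are algebraic and given exactly. Our theorems about all computable states cover that class. Our counterexamples to the two questions have exactly given rational entries, so they belong to it. The wider class is used to realize prescribed values.

\begin{defn}
Let $\kappa_\eps(\rho)$ be the supremum of $\rho(G)$ over all projections $G$, on any number of qubits, with $\tau(G)\leq\eps$. The \emph{singular weight} of $\rho$ is $\kappa(\rho)=\inf_{\eps>0}\kappa_\eps(\rho)$.
\end{defn}

The name refers to the decomposition of a functional into normal and singular parts \cite[Section III.2]{Tak}. We prove directly the facts that we need.

\begin{lem}\label{order}
A state $\rho$ is strong quantum random iff $\kappa(\rho)=0$. If $\rho$ is computable, then $\kappa(\rho)$ is the supremum of the orders at which $\rho$ fails a quantum Schnorr test, where $\sup\emptyset=0$.
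\end{lem}
\begin{proof}
If $\tau(G^m)\to0$ then $\limsup_m\rho(G^m)\leq\kappa(\rho)$. Conversely, let $0<\delta<\kappa(\rho)$ be rational. Special projections are dense among the projections of a given rank: approximate a basis of the range by vectors over $\mathbb{Q}(i)$. So for each $m$ there is a special $G^m$ with $\tau(G^m)\leq2^{-m}$ and $\rho(G^m)>\delta$. If $\rho$ is computable, a search finds such a $G^m$, and $(G^m)_m$ is a quantum Schnorr test.
\end{proof}

For a density matrix $a$ on $n$ qubits let $F(a)=2^{-n/2}\tr\sqrt a$. Then $F\leq1$ and $F(a\otimes b)=F(a)F(b)$. Part (3) below is the easy half of Kakutani's criterion \cite{Kak}.

\begin{lem}\label{rules}
\begin{enumerate}
\item $\kappa$ is affine. In particular, if $\rho\geq(1-t)\sigma$ for states $\rho,\sigma$, then $(1-t)\kappa(\sigma)\leq\kappa(\rho)\leq(1-t)\kappa(\sigma)+t$.
\item If $D_n(\rho)$ is bounded then $\kappa(\rho)=0$. This applies to $\rho=a\otimes\tau$ for any density matrix $a$.
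\item If $\inf_nF(\rho_n)=0$ then $\kappa(\rho)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Convexity is immediate. For concavity, take projections $G,G'$ of $\tau$-value at most $\eps$, one for each of two states. Tensor with identities so that they act on the same qubits. The projection onto the sum of their ranges dominates both and has $\tau$-value at most $2\eps$.

(2) This follows from \eqref{pinch}.

(3) Let $\alpha_i$ be the eigenvalues of $\rho_n$, and let $G$ be the spectral projection for those above $2^{-n}$. Then $\tau(G)+1-\rho(G)=\sum_i\min\{\alpha_i,2^{-n}\}\leq F(\rho_n)$.
\end{proof}

\section{Quantum Schnorr randomness and entropy increments}\label{main}

We begin with the constraints, and then show that there are no others.

\begin{thm}\label{bound}
Every state satisfies
\[\limsup_n d_n(\rho)\leq2\kappa(\rho)\qquad\text{and}\qquad\limsup_n\frac{D_n(\rho)}n\leq\kappa(\rho).\]
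For diagonal states the factor $2$ can be omitted. In particular, $H(\rho_n)-H(\rho_{n-1})\to1$ for every computable quantum Schnorr random state.
\end{thm}
\begin{proof}
\emph{Proof sketch:} We cut off the large eigenvalues of $\rho_n$, make the truncations coherent by compactness, and apply (E2).

\emph{Proof details:} By (E1) we may assume $\kappa(\rho)<1$. Fix $t_0\in(\kappa(\rho),1)$ and $\eps$ with $\kappa_\eps(\rho)\leq t_0$. Obtain $B_n$ from $\rho_n$ by replacing all eigenvalues above $2^{-n}/\eps$ by $0$. There are at most $\eps2^n$ of these, so
\[0\leq B_n\leq\rho_n,\qquad B_n\leq\tau_n/\eps,\qquad\tr B_n\geq1-t_0.\]
Partial traces preserve these relations. By a diagonal argument there is a subsequence of $n$ along which, for every $k$, the marginal of $B_n$ on the first $k$ qubits converges to some $A_k$. The sequence $A=(A_k)_k$ is coherent and satisfies the same relations. Let $1-t$ be the common trace of the $A_k$, so that $0\leq t\leq t_0$. Then
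\[\rho=(1-t)\sigma+t\sigma',\]
where $\sigma=A/(1-t)$ and $\sigma'$ are states and $\sigma\leq C\tau$ for a constant $C$.

The eigenvalues of $\sigma_n$ are at most $C2^{-n}$, so $D_n(\sigma)\leq\log C$. Hence the non-negative numbers $d_n(\sigma)$ are summable and tend to $0$. By (E1), (E2) and (E3),
\[d_n(\rho)\leq d_n(\sigma)+2t,\qquad D_n(\rho)\leq\log C+tn.\]
Let $n\to\infty$ and then $t_0\to\kappa(\rho)$. If $\rho$ is diagonal, $\sigma'$ can be taken diagonal, and $2t$ improves to $t$. The last assertion follows from Lemma \ref{order}.
\end{proof}

\subsection{The singular weights compatible with a profile}

\begin{defn}
A real sequence $h=(h_n)_{n\geq0}$ is \emph{admissible} if $h_0=0$, $h_n\geq0$ and $|h_n-h_{n-1}|\leq1$ for all $n\geq1$. For such $h$ write $D_n=n-h_n$ and $d_n=D_n-D_{n-1}$, with $d_0=0$, and put
\[\beta(h)=\max\Big\{\limsup_n\frac{D_n}n,\ \frac12\limsup_nd_n\Big\}\in[0,1].\]
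\end{defn}
Every profile is admissible, by (E1).

\begin{thm}\label{range}
Let $h$ be admissible. Then
\[\{\kappa(\rho):\rho\text{ has profile }h\}=\begin{cases}\{0\}&\text{if $(D_n)_n$ is bounded,}\\ [\beta(h),1]&\text{otherwise.}\end{cases}\]
In the second case, if $h$ is a computable sequence of rationals, every computable $c\in(\beta(h),1]$ is attained by a computable state.
\end{thm}

The proof uses a standard spectrum for each value of the entropy. For $x\in[0,1]$ let $q(x)=\operatorname{diag}(1-p,p)$, where $p=p(x)\in[0,\frac12]$ is determined by $H(q(x))=x$. The function $p$ is increasing and computable.

\begin{defn}
Let $t=k+x$, with $k\geq0$ an integer and $x\in[0,1]$. A density matrix has \emph{type} $t$ if it has the same non-zero eigenvalues, with multiplicity, as $\tau_k\otimes q(x)$.
\end{defn}

The two representations of a positive integer give the same notion. A matrix of type $t$ has entropy $t$ and rank at most $2^{t+1}$. If $t\geq1$, it is the average of two matrices of type $t-1$ with orthogonal supports.

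Lemma \ref{extend}, proved in the next section, says that a matrix of type $t$ extends by one qubit to a matrix of any type $t'\geq0$ with $|t-t'|\leq1$. Any extension of $a$ is supported in $\supp(a)\otimes\C^2$. Thus extensions of matrices with orthogonal supports again have orthogonal supports.

\begin{proof}[Proof of Theorem \ref{range}]
Iterating Lemma \ref{extend} gives a state in which $\rho_n$ has type $h_n$. If $D_n$ is bounded, Lemma \ref{rules}(2) finishes the proof. Otherwise $D_n\to\infty$. The support projection of this $\rho_n$ has $\tau$-value at most $2^{1-D_n}$, so $\kappa(\rho)=1$. By Theorem \ref{bound}, it remains to attain each $c$ with $\beta(h)\leq c<1$.

\emph{Proof sketch:} We keep $\rho_n$ as an orthogonal mixture of active pieces and a remainder. The active pieces bear all new deficiency, while the remainder receives maximally mixed qubits. The active weight is lowered to $c$ so slowly that the active pieces never run out of entropy.

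\emph{Proof details:} Put $k_m=\lfloor2^mc\rfloor+1$ and $w_m=2^{-m}k_m$. Then $k_0=1$ and $k_{m+1}\in\{2k_m-1,2k_m\}$. The $w_m$ are non-increasing, exceed $c$, and tend to $c$. As $w_m>\beta(h)$, we can choose $0=N_0<N_1<\cdots$ with
\begin{equation}\label{stage}
d_n\leq2w_m\quad\text{and}\quad D_n\leq w_m(n-m)\qquad\text{for all }n\geq N_m.
\end{equation}
For $m=0$ this holds by admissibility. Define $g_0=0$ and $g_n=g_{n-1}+d_n/w_m$ for $N_m<n\leq N_{m+1}$. Then
\begin{equation}\label{g}
D_n\leq g_n\leq D_n/w_m\leq n-m\qquad\text{for }N_m\leq n\leq N_{m+1}.
\end{equation}

\emph{Construction:} During stage $m$, that is for $N_m\leq n\leq N_{m+1}$, we maintain
\[\rho_n=2^{-m}\sum_{i=1}^{k_m}a_i+r,\]
where each $a_i$ has type $n-m-g_n$, the matrix $r\geq0$ has trace $1-w_m$, and all the supports are orthogonal. Initially $a_1=1$ and $r=0$.

To pass from $n-1$ to $n$ within stage $m$, replace $r$ by $r\otimes\tau_1$ and extend each $a_i$ by Lemma \ref{extend}. The type must change by $1-d_n/w_m$, which lies in $[-1,1]$ by \eqref{stage}. The new type is non-negative by \eqref{g}.

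At $n=N_{m+1}$ the type is at least $1$, by \eqref{g} for $m+1$. Split each $a_i$ into two orthogonal pieces whose type is smaller by $1$. If $k_{m+1}=2k_m-1$, move one piece, with its weight $2^{-m-1}$, into $r$. This leaves $\rho_n$ unchanged and starts stage $m+1$.

\emph{Verification:} The equality case of (E3) gives
\[H(\rho_n)-H(\rho_{n-1})=w_m(1-d_n/w_m)+(1-w_m)=1-d_n,\]
so $\rho$ has profile $h$. Let $G$ project onto the sum of the supports of the $a_i$ at length $n$. Then $\rho(G)=w_m>c$ and
\[\tau(G)\leq2^{-n}k_m2^{n-m-g_n+1}\leq2^{1-D_n}\longrightarrow0.\]
So $\kappa(\rho)\geq c$. If $r$ is the remainder at the start of stage $m$, then $\rho\geq r\otimes\tau$. Lemma \ref{rules} gives $\kappa(\rho)\leq w_m$ for every $m$, and hence $\kappa(\rho)=c$.

Finally, let $h$ be a computable sequence of rationals and let $c>\beta(h)$ be computable. For $c=1$, the state in the first paragraph is computable by Lemma \ref{extend}. For $c<1$, the sequence $(k_m)_m$ is computable, whether or not $c$ is rational. Fix $b\in(\beta(h),c)$. Take an integer $K$ so large that $b\leq c(1-1/K)$, and that $d_n\leq2b$ and $D_n\leq bn$ for all $n\geq K$. Then $N_m=Km$ satisfies \eqref{stage}. All types in the construction are rational, so it is effective by Lemma \ref{extend}.
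\end{proof}

\begin{remark}
The factor $\frac12$ in $\beta(h)$ is a quantum effect. Let $d_n=1$ for positive squares $n$ and $d_n=0$ otherwise. States with this profile have all singular weights in $[\frac12,1]$. Diagonal states with this profile have singular weight $1$, by Theorem \ref{bound}.
\end{remark}

\subsection{The profiles of computable random states}
The next theorem allows arbitrary computable real profiles. It assumes no effective rate for the convergence of the increments.

\begin{thm}\label{profiles}
A sequence $h$ is the profile of a computable quantum Schnorr random state iff $h$ is computable and admissible and $h_n-h_{n-1}\to1$. Such an $h$ is also the profile of a computable state which is not quantum Schnorr random iff $n-h_n$ is unbounded.
\end{thm}
\begin{proof}
The entropy of a computable density matrix is computable, uniformly. So the necessity of the conditions follows from (E1), Theorem \ref{bound} and Lemmas \ref{order} and \ref{rules}(2).

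Conversely, let $h$ be computable and admissible with $d_n\to0$. Fix $N$ such that $e_j:=d_{N+j}\leq\frac12$ for all $j\geq1$. Finitely many applications of Lemma \ref{extend} give a computable density matrix $a$ on $N$ qubits whose initial segments have entropies $h_1,\dots,h_N$.

\emph{Construction of a random state:} We assign intervals $J_x\subseteq[0,1]$ to bitstrings $x$, starting with $[0,1]$ for the empty string. If $x$ has length $j-1$, let
\[\theta_x=\frac{|J_x\cap[0,2e_j]|}{2|J_x|}\in[0,\tfrac12].\]
Divide $J_x$ into consecutive intervals $J_{x0},J_{x1}$ whose relative lengths are the diagonal entries of $q(1-\theta_x)$. The distribution $(0.9,0.1)$ has entropy below $\frac12$, so these entries lie in $[0.1,0.9]$. Thus $0<|J_x|\leq0.9^{|x|}$, and the lengths $|J_x|$ define a computable diagonal state $\nu$. Put $\rho=a\otimes\nu$.

\emph{Verification:} By the chain rule,
\[H(\nu_j)-H(\nu_{j-1})=\sum_{|x|=j-1}|J_x|(1-\theta_x)=1-e_j,\]
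so $\rho$ has profile $h$. Given $\eps\in(0,\frac12)$, take $M$ with $0.9^M\leq\eps$ and $2e_j\leq\eps$ for all $j>M$. The strings $x$ of length $M$ with $J_x\subseteq[\eps,1]$ have total weight at least $1-2\eps$. After such a string all bits are fair. Hence $\rho\geq(1-2\eps)\,b\otimes\tau$ for some density matrix $b$, and $\kappa(\rho)\leq2\eps$ by Lemma \ref{rules}. So $\rho$ is quantum Schnorr random.

\emph{A non-random state:} Suppose that $\sum_je_j=\infty$. The computable state $\sigma=a\otimes\bigotimes_jq(1-e_j)$ has profile $h$. Put $u_j=1-2p(1-e_j)$. The inequality $\ln y\leq y-1$ gives $e_j\leq u_j^2/\ln2\leq2u_j^2$. Therefore
\[F(q(1-e_j))^2=\tfrac12\Big(1+\sqrt{1-u_j^2}\Big)\leq1-u_j^2/4\leq1-e_j/8.\]
So $F(\sigma_n)\to0$, and $\kappa(\sigma)=1$ by Lemma \ref{rules}(3).
\end{proof}

\section{An extension lemma}\label{ext}

The lemma below solves a small quantum marginal problem. The three-qubit vector in its proof is of the kind used by Higuchi, Sudbery and Szulc \cite{HSS}.

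\begin{lem}\label{extend}
Let $a$ be a density matrix of type $t$ on $n$ qubits. Let $t'\geq0$ and $|t-t'|\leq1$. Then $a$ is the marginal on the first $n$ qubits of a density matrix $a'$ of type $t'$ on $n+1$ qubits.

If $a,t,t'$ are computable, $a'$ can be chosen computable. For rational $t,t'$, both $a'$ and an orthonormal eigenbasis of it can be computed uniformly from $a,t,t'$.
\end{lem}
\begin{proof}
Call $(t,t')$ \emph{linked} if there are finite-dimensional spaces $A,R$ and a unit vector in $A\otimes\C^2\otimes R$ whose marginals on $A$ and $R$ have types $t$ and $t'$.

It suffices to show that $(t,t')$ is linked. Indeed, the marginal $b$ of such a vector on $A\otimes\C^2$ has type $t'$, by the Schmidt decomposition. Let $V$ be an isometry from the support of the marginal on $A$ onto $\supp(a)$ which carries that marginal to $a$. Then $a'=(V\otimes I_1)b(V\otimes I_1)^*$ works.

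Being linked is symmetric. If $(t,t')$ is linked, so is $(t+1,t'+1)$: add a maximally entangled pair of qubits shared between $A$ and $R$. We may therefore assume $0\leq t<1$ and $t\leq t'\leq t+1$. Write $p=p(t)$.

If $t'\leq1$, put $p'=p(t')\geq p$. The vector
\[\sqrt{1-p'}\,|000\rangle+\sqrt p\,|101\rangle+\sqrt{p'-p}\,|011\rangle\]
has marginals $q(t)$ and $q(t')$ on its first and third qubits.

If $t'>1$, put $p'=p(t'-1)\leq p$. Let $u=1-2p$ and $v=\sqrt{(1-2p')^2-u^2}$. With the Pauli matrices $X,Z$, consider
\[\tfrac14\big(I_2+u\,Z\otimes I_1+v\,X\otimes Z\big).\]
Its first marginal is $q(t)$. Since $Z\otimes I_1$ and $X\otimes Z$ are anticommuting traceless involutions, its eigenvalues are $\frac14(1\pm\sqrt{u^2+v^2})$, each twice. These equal $(1-p')/2$ and $p'/2$, so it is a density matrix of type $t'$. A purification shows that $(t,t')$ is linked.

For effectivity, note that the construction uses finitely many discrete data: the integer parts of $t,t'$, the applicable case, and the coincidences among the explicitly known eigenvalues. These are decidable for rational $t,t'$, and can be supplied as finite advice otherwise. Given the distinct eigenvalues of a computable Hermitian matrix, its spectral projections are computable polynomials in the matrix. Orthonormal bases of their ranges are found by searching for independent columns and applying Gram--Schmidt. The purification and $V$ are computed from such bases.
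\end{proof}

\section{Entropies of all finite subsystems}\label{all}

By Theorem \ref{profiles}, the profile does not determine randomness. We now prove this for much richer data, and for states which are computable in the exact sense of \cite{B}. For a finite set $E$ of positions, $\rho_E$ denotes the marginal of $\rho$ on $E$.

\begin{thm}\label{twins}
There are states $\rho,\sigma$, given by computable sequences of rational matrices, such that $H(\rho_E)=H(\sigma_E)$ for every finite set $E$, while $\kappa(\rho)=0$ and $\kappa(\sigma)=1$. Thus $\rho$ is strong quantum random and $\sigma$ fails quantum Schnorr tests at every order below $1$.
\end{thm}
\begin{proof}
\emph{Proof sketch:} Both states are products of blocks, and each block is a mixture of a usual branch and a rare branch. The usual branch is maximally mixed for $\rho$ and slightly biased for $\sigma$. Extra entropy in the rare branch of $\sigma$ pays for this bias exactly. The likelihood ratio between the branches has the same law in both states, so the entropy of mixing also agrees. Finally, we work in the Greenberger--Horne--Zeilinger basis of groups of qubits, so that a proper part of a group cannot see any difference.

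\emph{Construction:} Fix $m\geq5$. A \emph{group} consists of $m$ qubits. It has the orthonormal basis
\[|x,\pm\rangle=\tfrac1{\sqrt2}\big(|x\rangle\pm|\bar x\rangle\big),\]
where $x$ ranges over the $2^{m-1}$ strings of length $m$ beginning with $0$, and $\bar x$ is the bitwise complement. Define matrices $A_0,A_1,B_0,B_1$, diagonal in this basis, by the table. Each entry lists the eigenvalues at $|x,+\rangle$ and $|x,-\rangle$. The strings $x$ are assigned to the rows in lexicographic order.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc}
\text{number of strings }x&A_0&A_1&B_0&B_1\\ \hline
6&(1,1)&(\frac16,0)&(\frac12,\frac32)&(\frac16,0)\\
3&(1,1)&(\frac13,0)&(1,1)&(\frac16,\frac16)\\
3&(1,1)&(1,0)&(\frac23,\frac43)&(1,0)\\
1&(1,1)&(\frac32,0)&(1,1)&(1,\frac12)\\
1&(1,1)&(\frac32,\frac12)&(1,1)&(1,1)\\
2^{m-1}-14&(1,1)&(0,0)&(1,1)&(0,0)
\end{array}
\]
These matrices have rational entries in the computational basis. Also $\tr A_0=\tr B_0=2^m$ and $\tr A_1=\tr B_1=17/2$. Let $a_i=A_i/\tr A_i$ and $b_i=B_i/\tr B_i$, so that $a_0=\tau_m$. Put $L=2^m$ and $\eps_m=17/(2^{m+1}+17)$. On a block of $L$ groups define
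\[R_m=(1-\eps_m)a_0^{\otimes L}+\eps_ma_1^{\otimes L},\qquad S_m=(1-\eps_m)b_0^{\otimes L}+\eps_mb_1^{\otimes L}.\]
Let $\rho=\bigotimes_{m\geq5}R_m$ and $\sigma=\bigotimes_{m\geq5}S_m$.

\emph{Three properties of the table:} We regard the four matrices as functions on the basis.

(i) The matrices $a_i$ and $b_i$ have the same diagonal marginal on each proper subset $T$ of the group. Indeed, the marginal of $|x,\pm\rangle$ on $T$ is $\frac12(|x_T\rangle\langle x_T|+|\bar x_T\rangle\langle\bar x_T|)$ for either sign, and in each row the pairs under $A_i$ and $B_i$ have equal sums.

(ii) For each $\lambda$, the sum of $A_0$ over the set $\{A_1/A_0=\lambda\}$ equals the sum of $B_0$ over $\{B_1/B_0=\lambda\}$. For $\lambda=0,\frac16,\frac13,\frac12,1,\frac32$ both sums are, respectively,
\[M_\lambda=2^m-15,\ 6,\ 3,\ 1,\ 3,\ 2,\]
and no other ratio occurs.

(iii) The mixtures $(1-\eps_m)a_0+\eps_ma_1$ and $(1-\eps_m)b_0+\eps_mb_1$ have equal entropy. They are $A_0+A_1$ and $B_0+B_1$ divided by the same constant. By (ii),
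\[\sum(B_0+B_1)\log(B_0+B_1)=\sum_\lambda M_\lambda(1+\lambda)\log(1+\lambda)+\sum(B_0+B_1)\log B_0,\]
and likewise for $A$. For $A$ the last sum is zero, as $A_0=1$. For $B$ it is
\[6\Big(\tfrac23\log\tfrac12+\tfrac32\log\tfrac32\Big)+3\Big(\tfrac53\log\tfrac23+\tfrac43\log\tfrac43\Big)=(9\log3-13)+(13-9\log3)=0.\]

\emph{Verification of the entropies:} Entropy is additive over the blocks, so let $E$ lie in block $m$. Suppose that it contains exactly $r$ whole groups. By (i), after reordering the qubits,
\begin{align*}
\rho_E&=(1-\eps_m)\,a_0^{\otimes r}\otimes c_0+\eps_m\,a_1^{\otimes r}\otimes c_1,\\
\sigma_E&=(1-\eps_m)\,b_0^{\otimes r}\otimes c_0+\eps_m\,b_1^{\otimes r}\otimes c_1,
\end{align*}
with the same diagonal $c_0,c_1$. If $r=0$ we are done. Otherwise, all these matrices are diagonal in one product basis, and we may compute with random variables.

Let $\Theta\in\{0,1\}$ equal $1$ with probability $\eps_m$. Given $\Theta=i$, let $Y_1,\dots,Y_r,W$ be independent, with $Y_j$ distributed as $a_i$ and $W$ as $c_i$. Then $H(\rho_E)=H(Y_1,\dots,Y_r,W)$. Put $\Lambda_j=A_1(Y_j)/A_0(Y_j)$. On a level set of this ratio, $a_1$ is a multiple of $a_0$. So, given $\Theta$, $W$ and all the $\Lambda_j$, the $Y_j$ are independent and the law of $Y_j$ depends only on $\Lambda_j$. This is the usual sufficiency of the likelihood ratio, and it gives
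\begin{equation}\label{suff}
H(\rho_E)=H(\Lambda_1,\dots,\Lambda_r,W)+r\big(H(Y_1)-H(\Lambda_1)\big).
\end{equation}
The same formula holds for $\sigma_E$, with $B$ in place of $A$. In both cases $\Lambda_j=\lambda$ has probability $2^{-m}M_\lambda$ given $\Theta=0$, and $\frac2{17}\lambda M_\lambda$ given $\Theta=1$. So $(\Lambda_1,\dots,\Lambda_r,W)$ has the same law in both cases. By (iii), $H(Y_1)$ is the same too. Now \eqref{suff} yields $H(\rho_E)=H(\sigma_E)$.

\emph{Verification of the singular weights:} Since $\sum_m\eps_m<\infty$, the product $v_M=\prod_{m>M}(1-\eps_m)$ tends to $1$. Keeping only the usual branch in all blocks after $M$ gives
\[\rho\geq v_M\,R_5\otimes\dots\otimes R_M\otimes\tau.\]
So $\kappa(\rho)\leq1-v_M$ by Lemma \ref{rules}, and $\kappa(\rho)=0$.

In the same way $\sigma\geq v_M\,\sigma^M$, where $\sigma^M$ has $b_0^{\otimes L}$ in place of $S_m$ for each $m>M$. By the table and strict concavity of the square root,
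\[F(b_0)=2^{-m}\sum\sqrt{B_0}=1-\gamma2^{-m}\]
for a constant $\gamma>0$ independent of $m$. Thus $F(b_0^{\otimes L})\leq e^{-\gamma}$ in each block. Lemma \ref{rules} gives $\kappa(\sigma^M)=1$ and $\kappa(\sigma)\geq v_M$. Hence $\kappa(\sigma)=1$. The last assertion of the theorem follows from Lemma \ref{order}.
\end{proof}

\section{Entropy rate under recoding}\label{recode}

Randomness does not depend on how a finite block is divided into qubits, but the profile does. Once this dependence is removed, \cite[Theorem 3.2]{B} becomes an equivalence. The result is similar in spirit to the characterization of Schnorr random points by their behaviour in all computable mixing systems \cite{GHR}.

\begin{defn}
A \emph{recoding} $U$ consists of integers $0=n_0<n_1<\cdots$ and unitaries $U_j$ on the qubits $n_{j-1}+1,\dots,n_j$. The state $\rho^U$ is determined by
\[\rho^U_{n_j}=(U_1\otimes\dots\otimes U_j)\,\rho_{n_j}\,(U_1\otimes\dots\otimes U_j)^*.\]
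The recoding is \emph{computable} if $(U_j)_j$ is a computable sequence of matrices with algebraic entries.
\end{defn}

\begin{thm}\label{recoding}
If $\rho$ is computable, then $\inf_UH(\rho^U)=1-\kappa(\rho)$, where $U$ ranges over the computable recodings. In particular, $\rho$ is quantum Schnorr random iff $H(\rho^U_n)/n\to1$ for every computable recoding $U$.
\end{thm}
\begin{proof}
Conjugation preserves rank, so $\kappa(\rho^U)=\kappa(\rho)$. Theorem \ref{bound} then gives $H(\rho^U)\geq1-\kappa(\rho)$. It remains to find, for rational $0<\delta<\kappa(\rho)$, a computable $U$ with $H(\rho^U)\leq1-\delta$.

\emph{Construction of $U_j$:} Let $N=n_{j-1}$ and $k=j(N+1)$. As in Lemma \ref{order}, find a special projection $G$, on $M$ qubits say, with $\rho(G)>\delta$ and $\tau(G)\leq2^{-2N-k}$. Necessarily $M\geq2N+k$. Let $W\subseteq\C^{2^{M-N}}$ be spanned by the vectors $(\langle x|\otimes I_{M-N})v$, with $|x|=N$ and $v$ in the range of $G$. The range of $G$ lies in $\C^{2^N}\otimes W$, and
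\[\dim W\leq2^N\tr G\leq2^{M-N-k}.\]
Put $n_j=M$. By Gram--Schmidt, compute a unitary $U_j$ with algebraic entries which maps $W$ into $|0^k\rangle\otimes\C^{2^{M-N-k}}$.

\emph{Verification:} Let $Q=I_N\otimes|0^k\rangle\langle0^k|$. The conjugate of $G$ by $U_1\otimes\dots\otimes U_j$ lies below $Q\otimes I_{M-N-k}$. So $\rho^U(Q)>\delta$, while $\tau(Q)=2^{-k}$. By \eqref{pinch},
\[\frac{D_{N+k}(\rho^U)}{N+k}\geq\frac{\delta k-1}{N+k}.\]
The right side tends to $\delta$ as $j\to\infty$.
\end{proof}

\section{Singular weight and quantum $s$-tests}\label{stests}

Let $s\in[0,1]$. Following \cite{B}, a \emph{quantum $s$-test} is a computable sequence of special projections $T^m$, on $n_m$ qubits, with $\sum_m2^{-sn_m}\tr T^m<\infty$. It \emph{covers} $\rho$ if $\limsup_m\rho(T^m)>0$. Recall that $\dim(\rho)$ is the infimum of the $s$ for which some $s$-test covers $\rho$. We set it to $1$ if there is no such $s$.

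Let $P_n(\rho,s)$ be the maximum of $\rho(G)$ over projections on $n$ qubits of rank at most $2^{sn}$, and put
\[\underline S(\rho)=\inf\{s\in[0,1]:\limsup_nP_n(\rho,s)>0\}.\]
This is the strong converse rate for compression, known in information spectrum theory as the spectral inf-entropy rate \cite{Han,BD}. For a finite mixture $\rho=\sum_iw_i\rho^i$ with positive weights we have $w_iP_n(\rho^i,s)\leq P_n(\rho,s)\leq\sum_jw_jP_n(\rho^j,s)$. This gives the familiar rule for mixed sources \cite{Han}:
\begin{equation}\label{min}
\underline S(\rho)=\min_i\underline S(\rho^i).
\end{equation}

\begin{lem}\label{spectral}
If $\rho$ is computable then $\dim(\rho)=\underline S(\rho)$.
\end{lem}
\begin{proof}
Suppose that an $s$-test has $\rho(T^m)>\delta>0$ for infinitely many $m$. Along these $m$ we have $T^m\neq0$ and $2^{-sn_m}\tr T^m\to0$. So $n_m\to\infty$, and eventually $P_{n_m}(\rho,s)>\delta$. Hence $\underline S(\rho)\leq s$.

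Conversely, let $\underline S(\rho)<r<s\leq1$ with $r$ rational. Fix a rational $\delta$ with $0<\delta<\limsup_nP_n(\rho,r)$. Search for $n_m>n_{m-1}$ and a special $T^m$ on $n_m$ qubits with $\tr T^m\leq2^{rn_m}$ and $\rho(T^m)>\delta$. The search ends, by density of the special projections. Since $\sum_m2^{-(s-r)n_m}<\infty$, this is an $s$-test covering $\rho$.
\end{proof}

The inequality below contains two theorems of \cite{B}. Putting $\kappa=0$ gives $H(\rho)=1$, and using $\kappa\leq1$ gives $\dim(\rho)\leq H(\rho)$.

\begin{thm}\label{triple}
Every computable state satisfies
\begin{equation}\label{joint}
1-H(\rho)\leq\kappa(\rho)\big(1-\dim(\rho)\big),\qquad H(\rho)=1\implies\dim(\rho)=1.
\end{equation}
The same holds for every state with $\underline S$ in place of $\dim$. Conversely, every triple of computable reals in $[0,1]$ obeying \eqref{joint} is $(\dim(\rho),H(\rho),\kappa(\rho))$ for a computable diagonal state $\rho$.
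\end{thm}
\begin{proof}
By Lemma \ref{spectral} we may work with $\underline S$. Let $\eps\in(0,1)$, and let $s=0$ or $0<s<\underline S(\rho)$. In terms of the eigenvalues of $\rho_n$,
\[D_n(\rho)=\sum_i\alpha_i\log(2^n\alpha_i).\]
The eigenvalues above $2^{-sn}$ contribute $o(n)$: there are none if $s=0$, and otherwise their sum is at most $P_n(\rho,s)\to0$. Of the others, those at most $2^{-n}/\eps$ contribute at most $\log(1/\eps)$. The rest have sum at most $\kappa_\eps(\rho)$ and contribute at most $\kappa_\eps(\rho)(1-s)n$. Hence $1-H(\rho)\leq\kappa_\eps(\rho)(1-s)$. Letting $\eps\to0$ and $s\to\underline S(\rho)$ proves the inequality.

If $\underline S(\rho)<1$, there are $s<1$ and $\delta>0$ with $P_n(\rho,s)>\delta$ infinitely often. For these $n$, \eqref{pinch} gives $D_n(\rho)\geq\delta(1-s)n-1$. So $H(\rho)<1$.

For the converse let $(a,b,c)$ be the given triple. For computable $x\in[0,1]$, fix an infinite computable set of positions of density $1-x$. Let $\pi^x$ be the product state with $|0\rangle\langle0|$ at these positions and $\tau_1$ elsewhere. Then $\pi^x_n$ is uniform on a subspace of dimension $2^{xn+o(n)}$, whose relative dimension tends to $0$. So $H(\pi^x_n)/n\to x$, $\underline S(\pi^x)=x$ and $\kappa(\pi^x)=1$.

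If $b=1$, then $a=1$, and we put $w=0$. Otherwise put $w=(1-b)/(1-a)\in(0,c]$. Let
\[\rho=w\pi^a+(c-w)\pi^1+(1-c)\tau.\]
Then $H(\rho)=wa+1-w=b$ by (E3), $\kappa(\rho)=c$ by Lemma \ref{rules}, and $\dim(\rho)=a$ by \eqref{min}.
\end{proof}

For example, $\rho_n=\frac12|0^n\rangle\langle0^n|+\frac12\tau_n$ has $H(\rho)=\frac12$ and $\dim(\rho)=0$. This answers \cite[Question 9.2]{B}.

For shift-invariant states we can say exactly when equality holds. Two known results are needed. First, a shift-invariant state has an ergodic decomposition $\rho=\int\psi\,d\mu(\psi)$, and $H(\rho)=\int H(\psi)\,d\mu(\psi)$ \cite[Sections 4.3 and 6.2]{BR}. Second, Bjelakovi\'c, Kr\"uger, Siegmund-Schultze and Szko\l a \cite[Section 2]{BKSS} proved that for ergodic $\psi$ and every $\eta\in(0,1)$,
\[\lim_n\tfrac1n\min\{\log\tr G: G\text{ a projection on $n$ qubits},\ \psi(G)\geq\eta\}=H(\psi).\]
In particular $P_n(\psi,s)\to0$ for $s<H(\psi)$.

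\begin{thm}
Let $\rho$ be a computable shift-invariant state with ergodic decomposition $\int\psi\,d\mu(\psi)$. Then $\dim(\rho)$ is the essential infimum of $H(\psi)$. Hence $\dim(\rho)=H(\rho)$ iff almost all ergodic components have the same entropy rate.
\end{thm}
\begin{proof}
Let $e$ be the essential infimum. For $s<e$, dominated convergence gives $P_n(\rho,s)\leq\int P_n(\psi,s)\,d\mu\to0$. So $\underline S(\rho)\geq e$. For $r>e$, let $\sigma$ be the normalized integral of $\psi$ over $\{H(\psi)<r\}$, a set of positive measure. By \eqref{min} and Theorem \ref{triple}, $\underline S(\rho)\leq\underline S(\sigma)\leq H(\sigma)\leq r$. Now apply Lemma \ref{spectral}.
\end{proof}

\section{Discussion and open questions}

Theorem \ref{profiles} shows that convergence of the increments to $1$ is the strongest conclusion about the profile that can be drawn from the hypotheses of \cite[Theorem 3.2]{B}. Together with Theorem \ref{range}, it also shows that bounded deficiency, the hypothesis of \cite[Theorem 7.3]{B}, is the weakest condition on a profile that guarantees randomness.

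Theorem \ref{range} is complete for arbitrary states. For computable states and rational profiles it reaches every computable value above $\beta(h)$, and Theorem \ref{profiles} reaches the endpoint when $\beta(h)=0$. We have not settled the intermediate endpoints.

\begin{oq}
Let $h$ be a computable admissible sequence of rationals for which $\beta(h)\in(0,1)$ is computable. Must some computable state with profile $h$ have $\kappa(\rho)=\beta(h)$?
\end{oq}

The states in Theorem \ref{twins} are not diagonal. The proof hides a separate bias for each string $x$ in a relative phase which no proper marginal can detect. A distribution on $m$ bits has only one parameter hidden from all its proper marginals, so the construction does not carry over to measures.

\begin{oq}
Do the Shannon entropies of all finite sets of coordinates determine whether a measure on Cantor space is absolutely continuous with respect to the uniform measure?
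\end{oq}

\begin{thebibliography}{99}

\bibitem{Bqar} T. Bhojraj, \emph{Quantum algorithmic randomness}, J. Math. Phys. 62 (2021), 022202. arXiv:2008.03584.

\bibitem{B} T. Bhojraj, \emph{von Neumann entropy and quantum algorithmic randomness}, arXiv preprint, December 2024.

\bibitem{BKSS} I. Bjelakovi\'c, T. Kr\"uger, R. Siegmund-Schultze and A. Szko\l a, \emph{The Shannon--McMillan theorem for ergodic quantum lattice systems}, Invent. Math. 155 (2004), 203--222. arXiv:math/0207121.

\bibitem{BD} G. Bowen and N. Datta, \emph{Beyond i.i.d. in quantum information theory}, arXiv:quant-ph/0604013, 2006.

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics}, vols. 1 and 2, second edition, Springer, 1987 and 1997.

\bibitem{GHR} P. G\'acs, M. Hoyrup and C. Rojas, \emph{Randomness on computable probability spaces: a dynamical point of view}, Theory Comput. Syst. 48 (2011), 465--485.

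\bibitem{Han} T. S. Han, \emph{Information-Spectrum Methods in Information Theory}, Springer, 2003.

\bibitem{HSS} A. Higuchi, A. Sudbery and J. Szulc, \emph{One-qubit reduced states of a pure many-qubit state: polygon inequalities}, Phys. Rev. Lett. 90 (2003), 107902.

\bibitem{Kak} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.

\bibitem{NC} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information}, Cambridge University Press, 2010.

\bibitem{NS} A. Nies and V. B. Scholz, \emph{Martin-L\"of random quantum states}, J. Math. Phys. 60 (2019), 092201. arXiv:1709.08422.

\bibitem{NSt} A. Nies and F. Stephan, \emph{Randomness and initial segment complexity for measures}, Theoret. Comput. Sci. 900 (2022), 1--19. arXiv:1902.07871.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, 1979.

\end{thebibliography}

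\end{document}
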